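\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,mathrsfs,amsthm,indentfirst}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Rc}{\overline{\mathbb{R}^n}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lp}{L^{p(\cdot)}}
\newcommand{\bW}{b^{s(\cdot)}_{p(\cdot),q(\cdot)}(W)}
\newcommand{\BW}{B^{s(\cdot)}_{p(\cdot),q(\cdot)}(W)}
\newcommand{\Ainf}{\mathscr{A}_{p(\cdot),\infty}}
\newcommand{\Jloc}{J_W^{\rm loc}}
\newcommand{\Jlar}{J_W^{\rm large}}
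\newcommand{\YY}{\mathbb{Y}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sU}{\mathsf{U}}

\begin{document}
\title{\bf\Large The Exact Range of Almost Diagonal Operators\\
on Matrix-Weighted Variable Besov Spaces
\footnotetext{\hspace{-0.35cm} 2020 {\it Mathematics Subject Classification}.
Primary 46E35; Secondary 47A56, 46E40, 42B35.\endgraf
{\it Key words and phrases}. variable Besov space, doubling matrix weight,
almost diagonal operator, Muckenhoupt dimension, molecule.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract:}\quad
Let $p(\cdot),q(\cdot),s(\cdot)$ be log-H\"older continuous and let $W$ be a
doubling matrix weight, for instance an $\Ainf$ weight. We determine the set of
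triples $(D,E,F)$ for which every $(D,E,F)$-almost diagonal matrix is bounded
on $\bW$. It is a product of three half-lines. Two of them are open and are given
by $E>\frac n2+s(x)$ and $F>J_W(x)-\frac n2-s(x)$ for all
$x\in\Rn\cup\{\infty\}$, where $J_W(x)$ is a pointwise Muckenhoupt dimension of
$W$. The third has an explicit endpoint $D_0$, and we give a necessary and
sufficient condition for $D_0$ to belong to it. Only this last condition
involves $q(\cdot)$. For homogeneous spaces with constant exponents the range is
exactly $D>\dot J_W$, $E>\frac n2+s$, and $F>\dot J_W-\frac n2-s$. The earlier
conditions, based on the upper dimension of $W$ or on convexified maximal
operators, are not necessary. As an application, we enlarge the classes of
molecules that characterize $\BW$.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

Besov spaces in which all three indices depend on the point are due to Almeida
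and H\"ast\"o \cite{ah10}. Their atoms and traces were studied by Drihem
\cite{d12} and Noi \cite{n16}, among others. Besov spaces with matrix weights
originate with Roudenko \cite{r03} and Frazier and Roudenko \cite{fr04}, and rest
on the matrix Muckenhoupt classes of Nazarov, Treil, and Volberg
\cite{nt96,v97}. Yang, Yuan, and Zeng \cite{yyz} joined the two theories by
developing the spaces $\BW$ for the class $\Ainf$ of \cite{yyzA}.

Since the work of Frazier and Jawerth \cite{fj90}, molecules, wavelets, traces,
and singular integrals on such spaces have been handled through one estimate,
the boundedness of almost diagonal matrices on the associated sequence space.
These matrices have three decay parameters $D,E,F$ (Definition \ref{def:ad}).
For constant exponents the known sufficient conditions take the form
\begin{equation}\label{classical}
D>J,\qquad E>\frac n2+s,\qquad F>J-\frac n2-s.
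\end{equation}
Bu, Hyt\"onen, Yang, and Yuan \cite{bhyy2} showed that the unweighted value
$J=n/\min\{1,p\}$ is sufficient and sharp for matrix $A_p$ weights. For
$A_{p,\infty}$ weights they added to it the upper dimension of the weight, and
they proved the result sharp for that class when $p\le1$
\cite[Section 4]{bhyy24}. For variable exponents, \cite[Theorem 4.5]{yyz} gives the
sufficient conditions
\begin{equation}\label{yyzcond}
D>\frac n{\alpha_W}+C_{\log}(s)+C_{\log}\Big(\frac1q\Big),\qquad
E>\frac n2+s_+,\qquad F>\frac n{\alpha_W}-\frac n2-s_-.
\end{equation}
Here $C_{\log}$ is the local log-H\"older constant, and $\alpha_W$ is the supremum of
those $\alpha\in(0,1]$ for which an $\alpha$-convexified convolution operator
attached to $W$ is bounded on $\Lp$. More recently, Bu, Feng, Xue, Yang, and Yuan
\cite{bfxyy} pointed out that the sharp condition for $A_{p,\infty}$ weights with
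$p>1$ was unknown. Working with constant exponents in homogeneous anisotropic
spaces, they obtained a bound in terms of the critical index of a rescaled
maximal operator and proved it sharp for power weights. Sufficient conditions in
multi-parameter and operator-valued settings are given in \cite{bchyy,hlyy}.

The purpose of this article is to replace these sufficient conditions by a
characterization that is valid for each individual weight. We assume only that $W$ is
doubling. Theorem \ref{main} describes all admissible triples $(D,E,F)$, including
the boundary ones, and Theorem \ref{hom} does the same for homogeneous spaces
with constant exponents. The improvement is strict in several ways.
\begin{itemize}
\item No log-H\"older constant affects the thresholds, and neither does $q(\cdot)$.
For $W\in\mathscr A_{p(\cdot)}$ the threshold for $D$ is $n+s_+-s_-$.
\item The condition on $F$ compares the weight and the smoothness at the same point.
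\item For constant $p>1$ and the multiplier $W(x)=|x_n|^a$ with $a>1/p'$, the exact
value of $J$ in \eqref{classical} is $n-1+a+1/p$. Convexification cannot give less than
$n(a+1/p)$, and the upper dimension cannot give less than $n+a$.
\item For constant $p>1$, the bound of \cite{bhyy24} is not sharp for any weight of
positive upper dimension.
\end{itemize}

Our proof uses no maximal operator. We show that admissibility is equivalent to the
boundedness of one positive scalar matrix, which we factor into a part that goes to
finer scales, a part that goes to coarser scales, and a part that preserves the scale.
Each factor is then analyzed exactly. Several ideas are borrowed. Our dimensions are
discrete relatives of the $A_p$-dimensions of \cite{bhyy1}. The necessity of strict
inequalities follows the scheme of Datko's theorem \cite{datko}, in which summability
of orbits forces exponential decay. The exponent $q(\cdot)$ is removed by frequency
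envelopes in the sense of Tao \cite{tao}. Pointwise moment conditions for unweighted
atoms appear in \cite{dhr09,n16}, and the oscillation $s_+-s_-$ is used in place of
$C_{\log}(s)$ in \cite[Lemma 3.13]{d15}.

The article is organized as follows. Section \ref{sec:dim} defines the dimensions of
a doubling matrix weight. Section \ref{sec:ad} states and proves the two main
theorems. Section \ref{sec:ex} computes the thresholds in examples and compares them
with earlier bounds. Section \ref{sec:mol} gives the application to molecules.

We close the introduction with our notation. Let $\cQ_j$ be the set of half-open
dyadic cubes of edge length $2^{-j}$, and put $\cQ:=\bigcup_{j\in\mathbb Z}\cQ_j$ and
$\cQ_+:=\bigcup_{j\ge0}\cQ_j$. A cube $Q$ has center $x_Q$ and edge length
$l(Q)=2^{-j_Q}$. If $Q$ is dyadic and $h\le j_Q$, then $Q^h$ is the cube of $\cQ_h$
that contains $Q$. The cubes of $\cQ_i$ inside a set $S$ form the family $\cQ_i(S)$.
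We write $\langle x\rangle:=1+|x|$, and $\Rc:=\Rn\cup\{\infty\}$ is the one-point
compactification. For a function $\sigma$ we put $\sigma_Q:=\sigma(x_Q)$,
$\sigma_+:=\sup\sigma$, and $\sigma_-:=\inf\sigma$. A function that multiplies a
sequence indexed by cubes is evaluated at their centers, and a sequence indexed by a
subfamily is extended by zero. Inequalities between matrices indexed by cubes are
entrywise. The constants in $\lesssim$ and $\sim$ may depend on the weight, the
exponents, and other fixed parameters, but not on cubes, levels, or sequences.

\section{Dimensions of Doubling Matrix Weights}\label{sec:dim}

In this section we discretize the weight and introduce the indices that appear in
the main theorem.

A real function $\sigma$ on $\Rn$ belongs to $LH$ if, for some
$\sigma_\infty\in\mathbb R$ and all $x\ne y$,
$$|\sigma(x)-\sigma(y)|\le\frac{C_{\log}(\sigma)}{\log(e+1/|x-y|)}
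\quad\text{and}\quad
|\sigma(x)-\sigma_\infty|\lesssim\frac1{\log(e+|x|)}.$$
Such a function is bounded, and it is continuous on $\Rc$ when
$\sigma(\infty):=\sigma_\infty$. \emph{Throughout, $p,q,s\in LH$, $p_-,q_->0$, and
$r:=\min\{1,p_-\}$.} Then $1/p,1/q\in LH$. For $\sigma\in LH$ and $j\ge0$ we have
\begin{equation}\label{LH}
2^{j|\sigma(x)-\sigma(y)|}\lesssim(1+2^j|x-y|)^{|\sigma(x)-\sigma(y)|}.
\end{equation}
This is trivial if $|x-y|\ge1$ or $x=y$. Otherwise write $2^j=(2^j|x-y|)\,|x-y|^{-1}$ and use
$|x-y|^{-|\sigma(x)-\sigma(y)|}\lesssim1$. In particular,
$\lambda^{\sigma(x)}\sim\lambda^{\sigma(y)}$ if $\lambda\in[2^{-j},2^j]$ and
$|x-y|\lesssim2^{-j}$.

Let $\|f\|_{\Lp}:=\inf\{\mu>0:\int|f/\mu|^{p(x)}\,dx\le1\}$. For sequences on $\cQ_j$,
$j\in\mathbb Z$, let
$$\|v\|_{Y_j}:=\inf\Big\{\mu>0:\sum_{Q\in\cQ_j}|v_Q/\mu|^{p_Q}\le1\Big\},\qquad
\|b\|_{Y_j'}:=\sup_{\|v\|_{Y_j}\le1}\sum_{Q\in\cQ_j}|b_Qv_Q|.$$
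Both $\|\cdot\|^r_{\Lp}$ and $\|\cdot\|_{Y_j}^r$ are subadditive. For constant $p$ we
have $Y_j=\ell^p$ and $Y_j'=\ell^{p'}$, with $p':=\infty$ if $p\le1$. The norm of a
matrix indexed by $\cQ_j\times\cQ_i$ is its operator norm from $Y_i$ to $Y_j$.

\begin{definition}
A \emph{matrix weight} is a measurable function $W$ on $\Rn$ whose values are almost
everywhere positive definite $m\times m$ matrices and for which $\|W\|$ is locally in
$\Lp$. It is \emph{doubling} if
$\|\,|W\vec z|\one_{3Q}\|_{\Lp}\lesssim\|\,|W\vec z|\one_Q\|_{\Lp}$ for all cubes $Q$ and
all $\vec z\in\mathbb C^m$.
\end{definition}

As in \cite{yyz}, the weight acts as a multiplier. For constant $p$ it corresponds to
$W^{1/p}$ in \cite{bhyy2,bhyy24,bfxyy}.

If $N$ is a quasi-norm on $\mathbb C^m$ and $N^r$ is subadditive, then
$N(\vec z)\sim|A\vec z|$ for some positive definite matrix $A$, with constants
depending only on $m$ and $r$. This is John's theorem applied to the convex hull of the
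unit ball; see \cite[Proposition 1.2]{g03} and \cite[p.~1237]{fr04}. We may therefore
fix positive definite matrices $V_Q$ such that
$$|V_Q\vec z|\sim\|\,|W\vec z|\one_Q\|_{\Lp}\quad\text{and hence}\quad
\|V_QM\|\sim\|\,\|WM\|\one_Q\|_{\Lp}$$
for all vectors $\vec z$ and all matrices $M$. The usual reducing operators are
$A_Q:=V_Q/\|\one_Q\|_{\Lp}$. \emph{From now on $W$ is doubling.} Thus
$\|V_QV_R^{-1}\|\lesssim1$ whenever $Q\subset cR$ with $c$ fixed.

\begin{remark}\label{rem:Ainf}
The class $\Ainf$ is defined by the condition
$$\sup_Q\frac1{|Q|}\int_Q\log\|A_QW^{-1}(y)\|\,dy<\infty.$$
Such a weight has a finite \emph{upper dimension} $d_W\ge0$, and
$\|A_QA_R^{-1}\|\lesssim[l(Q)/l(R)]^d$ for $R\subset Q$ and $d>d_W$
\cite[Proposition 2.17 and Lemma 2.19]{yyz}. Moreover,
$\|\one_Q\|_{\Lp}\sim|Q|^{1/p_Q}$ if $l(Q)\lesssim1$, and
$\|\one_Q\|_{\Lp}\sim|Q|^{1/p_\infty}$ if $l(Q)\gtrsim1$
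\cite[Corollary 4.5.9]{dhhr}. Hence every $\Ainf$ weight is doubling.
\end{remark}

The next lemma is a form of the local-to-global principle of H\"ast\"o \cite{h09}, and
its last assertion goes back to Nekvinda \cite{nek}. We prove the version that we need.

\begin{lemma}\label{loc}
For all integers $j\le i$, measurable functions $f$, and sequences $v$ on $\cQ_i$,
\begin{align}
\|f\|_{\Lp}&\sim\big\|\{\|f\one_P\|_{\Lp}\}_P\big\|_{Y_j}
\sim\big\|\{\|f\one_{3P}\|_{\Lp}\}_P\big\|_{Y_j},\label{loc1}\\
\|v\|_{Y_i}&\sim\big\|\{\|v\one_P\|_{Y_i}\}_P\big\|_{Y_j}
\sim\big\|\{\|v\one_{3P}\|_{Y_i}\}_P\big\|_{Y_j}.\label{loc2}
\end{align}
Moreover, $Y_0=\ell^{p_\infty}$ with equivalent quasi-norms.
\end{lemma}

\begin{proof}
For $P\in\cQ_j$, let $p_P^-$ and $p_P^+$ be the infimum and the supremum of $p$ on $3P$, and let
$$\theta_P:=\Big[\frac{\min\{l(P),1\}}{1+|x_P|/\max\{l(P),1\}}\Big]^{(n+1)/p_-}.$$
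Then $\sum_{P\in\cQ_j}\theta_P^{p_-}\lesssim1$. The two conditions defining $LH$ give
$(p_P^+-p_P^-)\log(1/\theta_P)\lesssim1$. Treating $a\ge\theta_P$ and $a<\theta_P$
separately, we obtain
\begin{equation}\label{thr}
a^{p_P^-}\lesssim a^{p_P^+}+\theta_P^{p_-}\qquad\text{for all }a\in[0,1].
\end{equation}
If $g$ is supported in $3P$ and $a:=\|g\|_{\Lp}\le1$, then
$a^{p_P^+}\le\int|g|^{p(x)}\,dx\le a^{p_P^-}$. Therefore $\|f\|_{\Lp}\le1$ implies
$\sum_P\|f\one_{3P}\|_{\Lp}^{p_P}\lesssim1$, and $\sum_P\|f\one_P\|_{\Lp}^{p_P}\le1$
implies $\int|f|^{p(x)}\,dx\lesssim1$. This proves \eqref{loc1}.

To get \eqref{loc2}, apply \eqref{loc1} at the levels $i$ and $j$ to
$f:=\sum_Rv_R\one_R/\|\one_R\|_{\Lp}$ and to its restrictions to $P$ and $3P$. Finally,
for $P\in\cQ_0$ we also have $|p_P-p_\infty|\log(1/\theta_P)\lesssim1$. So \eqref{thr}
holds with the exponents $p_P$ and $p_\infty$ in either order, and $Y_0=\ell^{p_\infty}$.
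\end{proof}

In particular, for $P\in\cQ$, $i\ge j_P$, and any vector or matrix $M$,
\begin{equation}\label{sum}
\big\|\{\|V_QM\|\}_{Q\in\cQ_i(P)}\big\|_{Y_i}\sim\|V_PM\|.
\end{equation}
We shall also use an elementary fact. Given finitely many $m\times m$ matrices $M_R$
and numbers $v_R\ge0$, there are unit vectors $\vec e_R$ such that
\begin{equation}\label{sign}
\Big|\sum_Rv_RM_R\vec e_R\Big|\ge\frac1m\sum_Rv_R\|M_R\|.
\end{equation}
Indeed, $\|M_R\|$ is at most the sum of the lengths of its rows. Choose the row index for
which the sum of these lengths, weighted by $v_R$, is largest, and align each $\vec e_R$
with that row of $M_R$.

For nonnegative sequences $a,b$ on $\cQ_j$, define the Muckenhoupt-type quantity
$$[a,b]_j:=\Big\|\Big\{b_R\,\big\|\{a_Q\|V_QV_R^{-1}\|\}_Q\big\|_{Y_j}\Big\}_R\Big\|_{Y_j'}.$$

\begin{lemma}\label{rank}
For all nonnegative sequences $a,b,v$ on $\cQ_j$,
$$\Big\|\Big\{a_Q\sum_R\|V_QV_R^{-1}\|v_R\Big\}_Q\Big\|_{Y_j}
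\sim\sum_Rv_R\big\|\{a_Q\|V_QV_R^{-1}\|\}_Q\big\|_{Y_j}.$$
Consequently, the matrix $\{a_Q\|V_QV_R^{-1}\|b_R\}$ has norm comparable to $[a,b]_j$.
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $a$ and $v$ are finitely supported and $a\ne0$.
Choose a positive definite $A$ with $|A\vec z|\sim\|\{a_Q|V_Q\vec z|\}\|_{Y_j}$. Then
$\|AM\|\sim\|\{a_Q\|V_QM\|\}\|_{Y_j}$ for every matrix $M$, so the right-hand side is
comparable to $\sum_Rv_R\|AV_R^{-1}\|$. The upper bound follows from
$\|V_QV_R^{-1}\|\le\|V_QA^{-1}\|\,\|AV_R^{-1}\|$. For any unit vectors $\vec e_R$, the
left-hand side is at least
$$\Big\|\Big\{a_Q\Big|V_Q\sum_Rv_RV_R^{-1}\vec e_R\Big|\Big\}_Q\Big\|_{Y_j}
\sim\Big|\sum_Rv_RAV_R^{-1}\vec e_R\Big|.$$
Now \eqref{sign} gives the lower bound.
\end{proof}

We can now define the dimensions.

\begin{definition}\label{def:dim}
For $P\in\cQ$ and $i\ge j_P$, let
$$\Gamma(P,i):=\big\|\{\|V_PV_R^{-1}\|\}_{R\in\cQ_i(P)}\big\|_{Y_i'},\qquad
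\Gamma_s(P,i):=\big[2^{is(\cdot)}\one_{3P},\,2^{-is(\cdot)}\one_{3P}\big]_i.$$
The \emph{growth exponent} of $\Gamma$ on a set of pairs $(P,i)$ is the infimum of those
$d$ for which $\Gamma(P,i)\lesssim2^{d(i-j_P)}$ on that set, and likewise for $\Gamma_s$.
\begin{itemize}
\item[(i)] For an open set $\Omega\subset\Rc$, let $J_W(\Omega)$ be the growth exponent of
$\Gamma$ on the pairs with $P\in\cQ_+$ and $P\subset\Omega$. The \emph{pointwise
dimension} of $W$ at $x\in\Rc$ is $J_W(x):=\inf_{\Omega\ni x}J_W(\Omega)$. Let
$\Jloc:=\max_{x\in\Rc}J_W(x)$.
\item[(ii)] Let $\Jlar$ be the growth exponent of $\Gamma$ on the pairs with $i=0$, and
let $\dot J_W$ be its growth exponent on all pairs.
\item[(iii)] Let $D_0$ be the growth exponent of $\Gamma_s$ on the pairs with $i\ge0$.
\end{itemize}
\end{definition}

The function $J_W$ is upper semicontinuous on $\Rc$ by its definition, so the maximum in
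(i) exists. For constant $p$ and $k:=i-j_P$,
\begin{equation}\label{constp}
\Gamma(P,i)=2^{kn/p}\big\|\{\|A_PA_R^{-1}\|\}_{R\in\cQ_i(P)}\big\|_{\ell^{p'}}.
\end{equation}
Thus the dimensions measure how fast the Muckenhoupt condition deteriorates when the
weight is resolved at $k$ scales below $P$.

For $j\le i$, $P\in\cQ_j$, and $Q,R\in\cQ_i$, define the matrices
$$\sG_{j,i}(P,R):=\|V_PV_R^{-1}\|\one_{R\subset P},\qquad
\sI_{i,j}(Q,P):=\|V_QV_P^{-1}\|\one_{Q\subset P}.$$
For $\sigma\in LH$, which may be a constant, let
$\sG^\sigma_{j,i}(P,R):=2^{-(i-j)\sigma_R}\sG_{j,i}(P,R)$.
By \eqref{loc2} and \eqref{sum},
\begin{equation}\label{GI}
\|\sI_{i,j}v\|_{Y_i}\sim\|v\|_{Y_j},\qquad
\|\sG^\sigma_{j,i}\|\sim\sup_{P\in\cQ_j}\|\sG^\sigma_{j,i}(P,\cdot)\|_{Y_i'}.
\end{equation}
In particular, $\|\sG_{j,i}\|\sim\sup_{P\in\cQ_j}\Gamma(P,i)$. Doubling gives
$\|\sG^\sigma_{j,j+1}\|\lesssim1$. By \eqref{LH},
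\begin{equation}\label{submult}
\sG^\sigma_{j,i}\le C_\sigma\,\sG^\sigma_{j,h}\sG^\sigma_{h,i}\qquad(0\le j\le h\le i).
\end{equation}
If $\sigma$ is constant, this holds with $C_\sigma=1$ for all integers $j\le h\le i$.
Hence $\Gamma(P,i)\lesssim C^{i-j_P}$. Testing with $v_R:=|V_R\vec z|$ and using
\eqref{sum} gives
\begin{equation}\label{lower}
\Gamma(P,i)\gtrsim2^{n(i-j_P)}.
\end{equation}
Doubling and \eqref{sum} also give
\begin{equation}\label{3P}
[\one_{3P},\one_{3P}]_i\sim\max\{\Gamma(P',i):P'\in\cQ_{j_P}(3P)\}.
\end{equation}
For $i\ge0$, \eqref{LH} shows that
$\Gamma_s(P,i)\lesssim2^{(i-j_P)(s_+-s_-)}[\one_{3P},\one_{3P}]_i$, and
$\Gamma_s(P,0)=[\one_{3P},\one_{3P}]_0$. Therefore all the indices of Definition
\ref{def:dim} lie in $[n,\infty)$, and $D_0\ge\Jlar$.

\begin{lemma}\label{point}
For $\sigma\in LH$, the following statements are equivalent:
\begin{itemize}
\item[\rm(i)] $J_W(x)<\sigma(x)$ for every $x\in\Rc$;
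\item[\rm(ii)] $\lim_{k\to\infty}\limsup_{j\to\infty}\|\sG^\sigma_{j,j+k}\|=0$;
\item[\rm(iii)] there is $\delta>0$ such that
$\|\sG^\sigma_{j,i}\|\lesssim2^{-\delta(i-j)}$ for $0\le j\le i$.
\end{itemize}
\end{lemma}

\begin{proof}
Assume (i). By compactness, $\Rc$ is covered by finitely many open sets $\Omega$ with
$J_W(\Omega)<\inf_\Omega\sigma$. One of them contains the complement of a ball. By the
Lebesgue number lemma, there is $j_0$ such that every $P\in\cQ_j$ with $j\ge j_0$ lies in
one of these sets. Then \eqref{GI} gives $\|\sG^\sigma_{j,j+k}\|\lesssim2^{-\delta k}$ for
$j\ge j_0$ and some $\delta>0$. This implies (ii).

Assume (ii). Choose $k_0\ge1$ and $j_0$ such that
$C_\sigma\|\sG^\sigma_{j,j+k_0}\|\le\frac12$ for $j\ge j_0$. Iterate \eqref{submult} in
steps of length $k_0$, and use $\|\sG^\sigma_{j,j+1}\|\lesssim1$ for the at most
$j_0+k_0$ remaining steps. This gives (iii) with $\delta=1/k_0$.

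Finally, (iii) implies $J_W(\Omega)\le\sup_\Omega\sigma-\delta$ for every open $\Omega$.
Shrinking $\Omega$ to $x$ gives (i).
\end{proof}

\section{Almost Diagonal Operators}\label{sec:ad}

We state the main theorems in Subsection \ref{sub:main} and prove them in the three
subsections that follow.

\subsection{Main Results}\label{sub:main}

For $f$ in $\Lp$ or in $Y_j$, let
$\varrho(f):=\inf\{\lambda>0:\|\lambda^{-1/q(\cdot)}f\|\le1\}$, where the norm is that of
the respective space. The mixed quasi-norm of \cite{ah10} is
$$\|\{f_j\}\|_{l^{q(\cdot)}(\Lp)}:=\inf\Big\{\mu>0:\sum_{j\ge0}\varrho(f_j/\mu)\le1\Big\}.$$
The space $\bW$ consists of the sequences $\vec t=\{\vec t_Q\}_{Q\in\cQ_+}$ in
$\mathbb C^m$ for which
$$\|\vec t\,\|_{\bW}:=\big\|\{2^{js(\cdot)}|W\vec t_j|\}\big\|_{l^{q(\cdot)}(\Lp)}<\infty,
\qquad\vec t_j:=\sum_{Q\in\cQ_j}|Q|^{-1/2}\vec t_Q\one_Q.$$

\begin{definition}\label{def:ad}
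For $D,E,F\in\mathbb R$, $Q\in\cQ_j$, and $R\in\cQ_i$, let
$$b^{DEF}_{Q,R}:=\big(1+2^{\min\{i,j\}}|x_Q-x_R|\big)^{-D}
\begin{cases}2^{-(j-i)E}&\text{if }j\ge i,\\ 2^{-(i-j)F}&\text{if }j<i.\end{cases}$$
A complex matrix $B=\{b_{Q,R}\}_{Q,R\in\cQ_+}$ is \emph{$(D,E,F)$-almost diagonal} if
$|b_{Q,R}|\lesssim b^{DEF}_{Q,R}$. We call $(D,E,F)$ \emph{admissible} if, for every such
$B$, the series $(B\vec t\,)_Q:=\sum_Rb_{Q,R}\vec t_R$ converge absolutely for all
$\vec t\in\bW$ and define a bounded operator on $\bW$.
\end{definition}

Let $D_0$ be as in Definition \ref{def:dim}, and put
$$E_0:=\frac n2+s_+,\qquad F_0:=\max_{x\in\Rc}\,[J_W(x)-s(x)]-\frac n2.$$
For $j\ge0$ and $\lambda\in(0,1]$, let
$$\Phi_j(\lambda):=2^{-jD}\Big[\lambda^{-1/q(\cdot)}2^{js(\cdot)}\langle\cdot\rangle^{-D},\
\lambda^{1/q(\cdot)}2^{-js(\cdot)}\langle\cdot\rangle^{-D}\Big]_j.$$

\begin{theorem}\label{main}
Let $p,q,s\in LH$ with $p_-,q_->0$, and let $W$ be a doubling matrix weight. The set of
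admissible triples is
$$\mathcal D\times(E_0,\infty)\times(F_0,\infty),\qquad\text{where }
\mathcal D=(D_0,\infty)\ \text{or}\ \mathcal D=[D_0,\infty).$$
A real number $D$ belongs to $\mathcal D$ if and only if the following three conditions hold:
\begin{itemize}
\item[\rm(a)] $D>J_W(x)$ for every $x\in\Rc$;
\item[\rm(b)] the matrix $\{\langle x_Q-x_R\rangle^{-D}\|V_QV_R^{-1}\|\}_{Q,R\in\cQ_0}$ is
bounded on $\ell^{p_\infty}$;
\item[\rm(c)] there is a summable sequence $\{a_j\}_{j\ge0}$ in $(0,1]$ such that
$\sup_{j\ge0}\sup_{\lambda\in[a_j,1]}\Phi_j(\lambda)<\infty$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:main}
\begin{itemize}
\item[(i)] The numbers $D_0,E_0,F_0$ do not depend on $q(\cdot)$. Conditions (a)--(c) are
needed only to decide the single value $D=D_0$. If $q$ is constant, (c) reads
$\sup_j\Phi_j(1)<\infty$. If $s$ is constant, the proof shows that (c) follows from (a) and (b).
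\item[(ii)] Condition (b) holds if $D>\Jlar$ and fails if $D<\Jlar$. This is the case $j=0$ of
Steps 1 and 2 in Subsection \ref{sub:D}, combined with \eqref{3P}. So (b) needs a
separate check only when $D=\Jlar$.

If $p_\infty\le1$, then (b) says that the columns of the matrix are uniformly bounded in
$\ell^{p_\infty}$. If $m=1$ and $\pi:=p_\infty>1$, put
$w:=\sum_{Q\in\cQ_0}V_Q^{\pi}\one_Q$ and $Tf:=\langle\cdot\rangle^{-D}*f$. Then (b) is the
boundedness of $T$ on $L^\pi(w\,dx)$. By Sawyer's theorem \cite{saw}, this is equivalent to
$$\int[T(\one_Qw^{1-\pi'})]^\pi w\lesssim\int_Qw^{1-\pi'}\quad\text{and}\quad
\int[T(\one_Qw)]^{\pi'}w^{1-\pi'}\lesssim\int_Qw\qquad(Q\in\cQ).$$
When $m\ge2$, $p_\infty>1$, and $D=\Jlar$, we have not reduced (b) to a testing condition.
The failure of the convex body Carleson embedding theorem \cite{npst} suggests an obstruction.
\end{itemize}
\end{remark}

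For constant exponents, define $\dot b^s_{p,q}(W)$ and admissibility in the same way, with
$\cQ$ in place of $\cQ_+$ and the quasi-norm $\ell^q(\mathbb Z;L^p)$. There are then no
endpoint cases.

\begin{theorem}\label{hom}
Let $p\in(0,\infty)$, $q\in(0,\infty]$, and $s\in\mathbb R$, and let $W$ be a doubling matrix
weight. Then $(D,E,F)$ is admissible for $\dot b^s_{p,q}(W)$ if and only if
$$D>\dot J_W,\qquad E>\frac n2+s,\qquad F>\dot J_W-\frac n2-s.$$
\end{theorem}

\subsection{Reduction to Three Positive Matrices}

The definition of $\varrho$ gives, for $\lambda>0$ and $c\ge1$,
\begin{equation}\label{mod}
\varrho(f)\le\lambda\iff\|\lambda^{-1/q(\cdot)}f\|\le1,\qquad
c^{q_-}\varrho(f)\le\varrho(cf)\le c^{q_+}\varrho(f).
\end{equation}
In particular, $\varrho(f)\le\lambda\le1$ implies $\|f\|\le\lambda^{1/q_+}$.

For a scalar sequence $u$ on $\cQ_+$, let $u^{(j)}$ be its restriction to $\cQ_j$. Let
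$\YY$ be the space with the quasi-norm
$\|u\|_\YY:=\inf\{\mu>0:\sum_j\varrho(u^{(j)}/\mu)\le1\}$. By \eqref{mod}, a nonnegative
matrix is bounded on $\YY$ exactly when it maps
$\{u:\sum_j\varrho(u^{(j)})\le1\}$ into a set on which $\sum_j\varrho(u^{(j)})$ is bounded.
If $u$ is supported on one level $j$, then $\|u\|_\YY=\|u\|_{Y_j}$.

For $Q\in\cQ_j$ and $R\in\cQ_i$, set
$$\sK(Q,R):=b^{DEF}_{Q,R}\,2^{j(s_Q+n/2)-i(s_R+n/2)}\|V_QV_R^{-1}\|.$$
Let $\sU$, $\sL$, and $\sH$ be the restrictions of $\sK$ to the pairs with $Q\subset R$,
with $R\subset Q$, and with $i=j$, respectively. By \eqref{LH}, their blocks satisfy
\begin{align}
\sU_{j,i}(Q,R)&\sim2^{-(j-i)(E-n/2-s_Q)}\sI_{j,i}(Q,R)&&(j\ge i),\label{U}\\
\sL_{j,i}(Q,R)&\sim\sG^{F+n/2+s(\cdot)}_{j,i}(Q,R)&&(j\le i),\label{L}\\
\sH_j(Q,R)&=(1+2^j|x_Q-x_R|)^{-D}2^{j(s_Q-s_R)}\|V_QV_R^{-1}\|.\label{H}
\end{align}

\begin{lemma}\label{reduce}
The triple $(D,E,F)$ is admissible if and only if $\sU$, $\sL$, and $\sH$ are all bounded on $\YY$.
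\end{lemma}

\begin{proof}
Given $\vec t$, let $u(\vec t\,)_Q:=2^{j_Q(s_Q+n/2)}|V_Q\vec t_Q|$. For
$\lambda\in[2^{-j},1]$, \eqref{LH} and \eqref{loc1} give
$$\big\|\lambda^{-1/q(\cdot)}2^{js(\cdot)}|W\vec t_j|\big\|_{\Lp}
\sim\big\|\lambda^{-1/q(\cdot)}u(\vec t\,)^{(j)}\big\|_{Y_j}.$$
Suppose that one of $\|\vec t\,\|_{\bW}$ and $\|u(\vec t\,)\|_\YY$ is at most $1$. Apply
this equivalence with $\lambda$ equal to the maximum of $2^{-j}$ and the $j$th term of the
corresponding modular. By \eqref{mod}, the other modular is bounded. Hence
\begin{equation}\label{disc}
\|\vec t\,\|_{\bW}\sim\|u(\vec t\,)\|_\YY.
\end{equation}

If $B$ is almost diagonal, then
$$2^{j_Q(s_Q+n/2)}\sum_R|b_{Q,R}|\,|V_Q\vec t_R|\lesssim(\sK u(\vec t\,))_Q.$$
So the boundedness of $\sK$ implies admissibility.

Conversely, assume admissibility. For $\mu,\nu\in\{1,\dots,m\}$, let $B^{\mu\nu}$ have the
entries $\varepsilon_{Q,R}\,b^{DEF}_{Q,R}$, where $|\varepsilon_{Q,R}|=1$ and
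$\varepsilon_{Q,R}(V_QV_R^{-1})_{\mu\nu}\ge0$. Given $u\ge0$ in $\YY$, let $\vec t^{\,\nu}_R$
be the $\nu$th column of $2^{-j_R(s_R+n/2)}u_RV_R^{-1}$. Then $u(\vec t^{\,\nu})=u$. The
$\mu$th coordinate of $V_Q(B^{\mu\nu}\vec t^{\,\nu})_Q$ equals
$$\sum_Rb^{DEF}_{Q,R}\,|(V_QV_R^{-1})_{\mu\nu}|\,2^{-j_R(s_R+n/2)}u_R.$$
Hence $\sK u\le\sum_{\mu,\nu}u(B^{\mu\nu}\vec t^{\,\nu})$. The $m^2$ matrices $B^{\mu\nu}$ do
not depend on $u$, so $\sK$ is bounded on $\YY$.

It remains to note that $\sU,\sL,\sH\le\sK\lesssim\sU\sH+\sH\sL$. Indeed,
$\sK(Q,R)\lesssim\sU(Q,Q^i)\sH(Q^i,R)$ if $j\ge i$, and
$\sK(Q,R)\lesssim\sH(Q,R^j)\sL(R^j,R)$ if $j<i$.
\end{proof}

\subsection{The Parameters $E$ and $F$}

\begin{lemma}\label{env}
Let $\mathsf T$ be a nonnegative matrix on $\cQ_+\times\cQ_+$ such that $\mathsf T(Q,R)=0$
unless $Q\subset R$ or $R\subset Q$. If its blocks satisfy
$\|\mathsf T_{j,i}\|\lesssim2^{-\delta|i-j|}$ for some $\delta>0$, then $\mathsf T$ is bounded
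on $\YY$.
\end{lemma}

\begin{proof}
Let $u\ge0$ and $\sum_j\varrho(u^{(j)})\le1$. Put $\varepsilon:=\min\{1,\delta q_-/2\}$ and
$$\lambda_j:=\max\Big\{2^{-\varepsilon j},\ \sup_{i\ge0}2^{-\varepsilon|i-j|}\varrho(u^{(i)})\Big\}.$$
Then $\lambda_j\in[2^{-j},1]$, $\lambda_j\ge\varrho(u^{(j)})$, $\sum_j\lambda_j\lesssim1$, and
$\lambda_j\le2^{\varepsilon|i-j|}\lambda_i$. If $Q\in\cQ_j$ and $R\in\cQ_i$ are nested and
$h:=\min\{i,j\}$, then \eqref{LH} gives
$$\lambda_j^{-1/q_Q}\lambda_i^{1/q_R}\le2^{\varepsilon|i-j|/q_-}\lambda_h^{1/q_R-1/q_Q}
\lesssim2^{\delta|i-j|/2}.$$
Therefore
$$\big\|\lambda_j^{-1/q(\cdot)}(\mathsf Tu)^{(j)}\big\|_{Y_j}^r
\lesssim\sum_i2^{-r\delta|i-j|/2}\big\|\lambda_i^{-1/q(\cdot)}u^{(i)}\big\|^r_{Y_i}\lesssim1.$$
By \eqref{mod}, $\varrho((\mathsf Tu)^{(j)})\lesssim\lambda_j$, and we sum over $j$.
\end{proof}

\begin{proposition}\label{EF}
The matrix $\sU$ is bounded on $\YY$ if and only if $E>E_0$. The matrix $\sL$ is bounded on
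$\YY$ if and only if $F>F_0$.
\end{proposition}

\begin{proof}
If $E>E_0$, then \eqref{U} and \eqref{GI} give
$\|\sU_{j,i}\|\lesssim2^{-(j-i)(E-E_0)}$, and Lemma \ref{env} applies.

Let $E\le E_0$ and $k\in\mathbb N$. Choose $P\in\cQ_+$ on which $s>s_+-1/k$. Let $u$ equal $1$
at $P$ and $0$ elsewhere, so that $\|u\|_\YY=1$. By \eqref{U} and \eqref{GI},
$\|(\sU u)^{(j)}\|_{Y_j}\gtrsim1$ for $j_P\le j\le j_P+k$, uniformly in $k$. Thus
$\sum_j\varrho((\sU u)^{(j)})\gtrsim k$, and $\sU$ is unbounded.

Now let $\sigma:=F+\frac n2+s(\cdot)$. The inequality $F>F_0$ is statement (i) of Lemma
\ref{point}. It implies the boundedness of $\sL$ by \eqref{L} and Lemmas \ref{point} and
\ref{env}.

Conversely, let $\sL$ be bounded. Then $\|\sG^\sigma_{j,h}\|\lesssim1$ for $0\le j\le h$. If
$i=j+k$, $v\ge0$, and $\|v\|_{Y_i}\le1$, then also
$\sum_{h=j}^i\varrho(\sG^\sigma_{h,i}v)\lesssim1$. So some $h\in[j,i]$ satisfies
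$\|\sG^\sigma_{h,i}v\|_{Y_h}\lesssim(k+1)^{-1/q_+}$. By \eqref{submult},
$$\|\sG^\sigma_{j,i}v\|_{Y_j}\lesssim\|\sG^\sigma_{j,h}\|\,\|\sG^\sigma_{h,i}v\|_{Y_h}
\lesssim(k+1)^{-1/q_+}.$$
This is statement (ii) of Lemma \ref{point}, and hence $F>F_0$.
\end{proof}

\subsection{The Parameter $D$}\label{sub:D}

For $\lambda\in(0,1]$, let $\sH_j^\lambda(Q,R):=\lambda^{1/q_R-1/q_Q}\sH_j(Q,R)$.

\begin{lemma}\label{diag}
The matrix $\sH$ is bounded on $\YY$ if and only if there is a summable sequence $\{a_j\}$ in
$(0,1]$ such that $\sup_{j\ge0}\sup_{\lambda\in[a_j,1]}\|\sH_j^\lambda\|<\infty$.
\end{lemma}

\begin{proof}
Suppose that such a sequence exists, and let $\sum_j\varrho(u^{(j)})\le1$. Using
$\lambda=\max\{a_j,\varrho(u^{(j)})\}$ and \eqref{mod}, we get
$\varrho(\sH_ju^{(j)})\lesssim a_j+\varrho(u^{(j)})$. So $\sH$ is bounded.

Conversely, let $M\ge1$ be such that $\sum_j\varrho(\sH_ju^{(j)})\le M$ whenever
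$\sum_j\varrho(u^{(j)})\le1$. Call $\lambda\in(0,1]$ \emph{$j$-bad} if
$\|\sH_j^\lambda\|>(4M)^{1/q_-}$. In that case \eqref{mod} provides a sequence $v$ on $\cQ_j$
with $\varrho(v)\le\lambda$ and $\varrho(\sH_jv)\ge4M\lambda$.

Consider finitely many distinct levels $j$, each with a $j$-bad number $\lambda_j$. Combining
the corresponding sequences shows that $\sum\lambda_j\le1$ implies $\sum\lambda_j\le\frac14$.
In particular, every bad number is at most $\frac14$. Adding one term at a time, we see that
every such finite sum is at most $\frac14$. Let $a_j'$ be the supremum of the $j$-bad numbers,
with $a_j':=0$ if there are none. Then $\sum_ja_j'\le\frac14$, and $a_j:=a_j'+2^{-j-1}$ has
the required property.
\end{proof}

We need a decomposition of the kernel. For $Q,R\in\cQ_j$, let $k$ be the least nonnegative
integer with $|x_Q-x_R|_\infty\le2^{k-j}$. Then $R\subset3Q^{j-k}$ and
$1+2^j|x_Q-x_R|\ge2^{k-1}$. Hence, for $d\ge0$,
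\begin{equation}\label{kernel}
(1+2^j|x_Q-x_R|)^{-d}\lesssim\sum_{k\ge0}2^{-kd}\one_{R\subset3Q^{j-k}},
\end{equation}
and only the terms with $k\le j$ are needed when $|x_Q-x_R|_\infty\le1$. Let
$\sN_h(P,P'):=\one_{P'\subset3P}$ for $P,P'\in\cQ_h$. Then $\|\sN_h\|\lesssim1$ by
\eqref{loc2}, and doubling gives
\begin{equation}\label{ING}
\|V_QV_R^{-1}\|\one_{R\subset3Q^h}\lesssim(\sI_{j,h}\sN_h\sG_{h,j})(Q,R)\qquad(h\le j).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal D$ be the set of those $D$ for which $\sH$ is bounded on $\YY$. By Lemma
\ref{reduce} and Proposition \ref{EF}, the set of admissible triples is
$\mathcal D\times(E_0,\infty)\times(F_0,\infty)$. We identify $\mathcal D$ in four steps.

\smallskip
\emph{Step 1. If $D\in\mathcal D$, then $D>0$, $D\ge D_0$, and {\rm(b)} and {\rm(c)} hold.}

We have $\sup_j\|\sH_j\|<\infty$. The case $j=0$ is (b), because $Y_0=\ell^{p_\infty}$. Since
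$\|V_QV_R^{-1}\|\|V_RV_Q^{-1}\|\ge1$, the finite number $\sH_0^2(Q,Q)$ is at least
$\sum_{R\in\cQ_0}\langle x_Q-x_R\rangle^{-2D}$. Thus $D>0$.

For $i\ge0$ and $Q,R\in\cQ_i(3P)$, we have $1+2^i|x_Q-x_R|\lesssim2^{i-j_P}$. So Lemma
\ref{rank} gives $2^{-(i-j_P)D}\Gamma_s(P,i)\lesssim\|\sH_i\|$, and hence $D\ge D_0$.

Finally, $1+2^j|x-y|\le2^j\langle x\rangle\langle y\rangle$, so Lemma \ref{rank} gives
$\Phi_j(\lambda)\lesssim\|\sH_j^\lambda\|$. Now (c) follows from Lemma \ref{diag}.

\smallskip
\emph{Step 2. If $D>D_0$, then $D\in\mathcal D$.}

Choose $d$ and $\varepsilon>0$ with $D_0<d<D':=D-\varepsilon/q_-$. For
$\lambda\in[2^{-\varepsilon j},1]$, \eqref{LH} gives
$\lambda^{1/q_R-1/q_Q}\lesssim(1+2^j|x_Q-x_R|)^{\varepsilon/q_-}$. By \eqref{kernel},
$$\sH_j^\lambda\lesssim\sum_{k\ge0}2^{-kD'}\mathsf T_k,\qquad
\mathsf T_k(Q,R):=2^{j(s_Q-s_R)}\|V_QV_R^{-1}\|\one_{R\subset3Q^{j-k}}.$$
For $P\in\cQ_{j-k}$, Lemma \ref{rank} shows that
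$$\|\one_P\mathsf T_kv\|_{Y_j}\lesssim\Gamma_s(P,j)\|v\one_{3P}\|_{Y_j}
\lesssim2^{kd}\|v\one_{3P}\|_{Y_j}.$$
So $\|\mathsf T_k\|\lesssim2^{kd}$ by \eqref{loc2}. Summing the $r$th powers gives
$\|\sH_j^\lambda\|\lesssim1$, and Lemma \ref{diag} applies with $a_j=2^{-\varepsilon j}$.

\smallskip
\emph{Step 3. If $D\in\mathcal D$, then {\rm(a)} holds.}

Let $0\le j\le i\le2j$, $k:=i-j$, $v\ge0$, and $\|v\|_{Y_i}\le1$. For $h\in[j,i]$ and
$Q\in\cQ_i$, put
$$g_h(Q):=2^{-(i-h)D}\sum_{R\in\cQ_i(Q^h)}\|V_QV_R^{-1}\|v_R.$$
If $Q^j=R^j$, then $2^{i(s_Q-s_R)}\sim1$ by \eqref{LH}, because $i\le2j$. Since $D>0$,
$$\sum_{h\le i:\ Q^h=R^h}2^{-(i-h)D}\lesssim(1+2^i|x_Q-x_R|)^{-D}.$$
Hence $\sum_{h=j}^ig_h\lesssim\sH_iv$, and so $\|\sum_hg_h\|_{Y_i}\lesssim1$.

Lemma \ref{rank} and \eqref{sum} give $\|g_h\one_P\|_{Y_i}\sim(\sG^D_{h,i}v)_P$ for
$P\in\cQ_h$. By \eqref{loc2},
$$\|g_h\|_{Y_i}\sim\|\sG^D_{h,i}v\|_{Y_h}.$$
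The case $h=j$ shows that $\|\sG^D_{j,i}\|\lesssim1$ whenever $0\le j\le i\le2j$.

Next, for every $Q$,
$$\sum_{h=j}^ig_h(Q)^{p_Q}\le(k+1)^{1-r}\Big[\sum_{h=j}^ig_h(Q)\Big]^{p_Q}.$$
Summing over $Q$, we find $h\in[j,i]$ with $\sum_Qg_h(Q)^{p_Q}\lesssim(k+1)^{-r}$. Thus
$\|g_h\|_{Y_i}\lesssim(k+1)^{-r/p_+}$. Since $h\le2j$,
$$\|\sG^D_{j,i}v\|_{Y_j}\le\|\sG^D_{j,h}\|\,\|\sG^D_{h,i}v\|_{Y_h}\lesssim(k+1)^{-r/p_+}.$$
We have proved that $\|\sG^D_{j,j+k}\|\lesssim(k+1)^{-r/p_+}$ for all $j\ge k$. Lemma
\ref{point} with $\sigma\equiv D$ gives (a).

\smallskip
\emph{Step 4. If {\rm(a)}, {\rm(b)}, and {\rm(c)} hold, then $D\in\mathcal D$.}

Choose $\kappa>0$ with $D':=D-2\kappa>\Jloc$. By Lemma \ref{point}, there is $\delta>0$ such that
\begin{equation}\label{decay}
2^{-kD'}\|\sG_{j-k,j}\|\lesssim2^{-\delta k}\qquad(0\le k\le j).
\end{equation}
We may enlarge the sequence in (c) so that $a_j\ge2^{-\kappa q_-j}$. Let $\lambda\in[a_j,1]$. We
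split $\sH_j^\lambda$ into three parts according to the pair $(Q,R)$.

The first part consists of the pairs with $|s_Q-s_R|>\kappa$. Since $s\in LH$, such a pair has
$|x_Q-x_R|\gtrsim1$ and $\min\{|x_Q|,|x_R|\}\lesssim1$. Hence
$\langle x_Q\rangle\langle x_R\rangle\lesssim|x_Q-x_R|$, and therefore
$$(1+2^j|x_Q-x_R|)^{-D}\lesssim2^{-jD}\langle x_Q\rangle^{-D}\langle x_R\rangle^{-D}.$$
By Lemma \ref{rank} and (c), this part has norm $\lesssim\Phi_j(\lambda)\lesssim1$.

For all the other pairs, \eqref{LH} gives
$$\lambda^{1/q_R-1/q_Q}2^{j(s_Q-s_R)}\lesssim\min\{2^j,\,1+2^j|x_Q-x_R|\}^{2\kappa}.$$
The second part consists of those among them with $|x_Q-x_R|_\infty\le1$. By \eqref{kernel} and
\eqref{ING}, it is dominated by a multiple of
$$\sum_{k=0}^j2^{-kD'}\sI_{j,j-k}\sN_{j-k}\sG_{j-k,j}.$$
This has norm $\lesssim1$ by \eqref{GI} and \eqref{decay}.

For the remaining pairs, $1+2^j|x_Q-x_R|\gtrsim2^j\langle x_{Q^0}-x_{R^0}\rangle$. So the third
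part is dominated by a multiple of $2^{-jD'}\sI_{j,0}\sH_0\sG_{0,j}$. This has norm $\lesssim1$
by \eqref{GI}, (b), and \eqref{decay}.

Thus $\|\sH_j^\lambda\|\lesssim1$, and Lemma \ref{diag} gives $D\in\mathcal D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hom}]
Here $\YY$ is replaced by $\ell^q(\mathbb Z;\ell^p)$. The equivalence \eqref{disc} is immediate,
and the rest of the proof of Lemma \ref{reduce} is unchanged. For a constant $\sigma$,
\eqref{submult} holds at all levels. Hence $\sigma>\dot J_W$ if and only if
$\sup_{j\in\mathbb Z}\|\sG^\sigma_{j,j+k}\|\to0$ as $k\to\infty$, and then the decay is
exponential. Let $\sigma:=F+\frac n2+s$.

Under the stated conditions, the blocks of $\sU$ and $\sL$ decay exponentially in $|i-j|$. So
these matrices are bounded by the discrete Young inequality. Also
$\sup_j\|\sH_j\|<\infty$ by \eqref{kernel} and \eqref{ING}.

Conversely, assume admissibility. Step 3 used only $\sup_i\|\sH_i\|<\infty$, and the restriction
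$0\le j\le i\le2j$ served only to freeze $2^{is(\cdot)}$. So it now applies to all $j\le i$ and
gives $D>\dot J_W$. If $q<\infty$, the necessity arguments in Proposition \ref{EF} apply at all
levels and give the conditions on $E$ and $F$.

Let $q=\infty$. Fix $P\in\cQ_0$ and $\vec z$ with $|V_P\vec z|=1$. Put $u_R:=|V_R\vec z|$ for all
dyadic $R\subset P$, and $u_R:=0$ otherwise. Then $\|u\|_\YY\sim1$ by \eqref{sum}. If
$E\le\frac n2+s$, then $(\sU u)_Q\gtrsim(j_Q+1)u_Q$ for $Q\subset P$, which is impossible.

For $\sL$, fix $P\in\cQ_j$ and choose an extremal input on each level independently. This gives
$\sum_{h\ge j}2^{-(h-j)\sigma}\Gamma(P,h)\lesssim1$, uniformly in $P$. In particular,
$\|\sG^\sigma_{h,i}\|\lesssim1$ for all $h\le i$. For each $k$, some $h\in[j,j+k]$ satisfies
$2^{-(h-j)\sigma}\Gamma(P,h)\lesssim(k+1)^{-1}$. Since
$\Gamma(P,j+k)\le\Gamma(P,h)\|\sG_{h,j+k}\|$, we obtain
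$\|\sG^\sigma_{j,j+k}\|\lesssim(k+1)^{-1}$. Hence $\sigma>\dot J_W$.
\end{proof}

\section{Examples and Comparisons}\label{sec:ex}

Being characterizations, Theorems \ref{main} and \ref{hom} contain every sufficient condition
for the same spaces, and in particular \eqref{yyzcond}. In this section we compute the
thresholds and show that the gain is strict.

\begin{proposition}\label{bounds}
We have
$$\max\{\Jloc,\ \Jlar,\ n+s_+-s_-\}\le D_0\le\max\{\Jlar,\ E_0+F_0\}.$$
In particular, $D_0=\max\{\Jloc,\Jlar\}$ if $s$ is constant.
\end{proposition}

\begin{proof}
We know that $D_0\ge\Jlar$, and Theorem \ref{main}(a) gives $D_0\ge\Jloc$. Fix
$P_1,P_2\in\cQ_+$ and a dyadic cube $P$ with $3P\supset P_1\cup P_2$. By \eqref{sum}, with a
constant depending on these cubes,
\begin{equation}\label{twocubes}
\Gamma_s(P,i)\gtrsim2^{i(\inf_{P_1}s-\sup_{P_2}s)}\Gamma(P_2,i)\qquad\text{for large }i.
\end{equation}
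Together with \eqref{lower}, this gives $D_0\ge n+s_+-s_-$.

For the upper bound, let $\beta>F_0+\frac n2$ and $d>\Jlar$. Let $P\in\cQ_j$,
$h:=\max\{j,0\}$, and $i\ge h$. For $Q,R\in\cQ_i(3P)$, \eqref{LH} gives
$2^{i(s_Q-s_R)}\lesssim2^{(i-h)(s_+-s_R)}$. So the matrix whose norm is comparable to
$\Gamma_s(P,i)$ is dominated by a multiple of
$$2^{(i-h)(s_++\beta)}\,\sI_{i,h}\,\mathsf T\,\sG_{h,i}^{\beta+s(\cdot)},$$
where $\mathsf T$ has the entries $\|V_{Q}V_{R}^{-1}\|$ for $Q,R\in\cQ_h(3P)$. By \eqref{3P},
$\|\mathsf T\|\lesssim2^{(h-j)d}$. By Lemma \ref{point}, the last factor has norm $\lesssim1$.
Hence $D_0\le\max\{d,s_++\beta\}$, and we let $d$ and $\beta$ decrease to their infima.
\end{proof}

For $p_-\ge1$, the class $\mathscr A_{p(\cdot)}$ of \cite{cp} is defined by
$$\sup_Q|Q|^{-1}\Big\|\,\big\|\,\|W(x)W^{-1}(y)\|\one_Q(y)\big\|_{L^{p'(\cdot)}_y}
\one_Q(x)\Big\|_{\Lp_x}<\infty.$$

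\begin{corollary}\label{cor}
\begin{itemize}
\item[\rm(i)] If $W\in\mathscr A_{p(\cdot)}$, then $D_0=n+s_+-s_-$ and $F_0=\frac n2-s_-$.
\item[\rm(ii)] If $W$ is the identity, then $J_W(x)=n/\min\{1,p(x)\}$ and $D_0=E_0+F_0$. If in
addition $q$ is constant, then $(D,E,F)$ is admissible if and only if
$$D>\frac n{\min\{1,p_-\}},\qquad D\ge E_0+F_0,\qquad E>E_0,\qquad F>F_0.$$
\end{itemize}
\end{corollary}

\begin{proof}
(i) By H\"older's inequality, averaging over a cube is bounded for the norm
$\|\,|W\vec f|\,\|_{\Lp}$, uniformly in the cube. Averaging $\vec z\one_Q$ over $3Q$ shows that
$W$ is doubling. Averaging $\sum_{R\in\cQ_i(P)}v_RV_R^{-1}\vec e_R\one_R$ over $P$ and using
\eqref{sign} shows that $\Gamma(P,i)\lesssim2^{n(i-j_P)}$. So $J_W\equiv n=\Jlar$, and
Proposition \ref{bounds} applies.

(ii) Let $P\in\cQ_+$, $k:=i-j_P$, and $p_1\le p\le p_2$ on $P$. For $R\in\cQ_i(P)$ we have
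$\|V_PV_R^{-1}\|\sim2^{kn/p_R}$ by Remark \ref{rem:Ainf} and \eqref{LH}. With the convention
$1/p'=0$ for $p\le1$, it follows that
$$2^{kn(1/p_2+1/p_1')}\lesssim\Gamma(P,i)\lesssim2^{kn(1/p_1+1/p_2')}.$$
This gives the formula for $J_W$. Since $Y_0=\ell^{p_\infty}$, we also have
$\Jlar=J_W(\infty)\le E_0+F_0$. So $D_0\le E_0+F_0$. For the reverse inequality, shrink $P_1$
and $P_2$ in \eqref{twocubes} to arbitrary points $x$ and $y$. This gives
$D_0\ge s(x)-s(y)+J_W(y)$.

Let $q$ be constant, $D>n/r$, and $D\ge E_0+F_0$. Then (a) and (b) hold. For $Q,R\in\cQ_j$ we
have $\|V_QV_R^{-1}\|\sim2^{-jn/p_Q}2^{jn/p_R}$. Since $Dp_->n$, we have
$\|\{2^{-jn/p_Q}\langle x_Q\rangle^{-D}\}\|_{Y_j}\lesssim1$. Since
$D\ge s_+-s_R+n/p_R+n/p_R'$, we obtain
$$\Phi_j(1)\lesssim\|b\|_{Y_j'},\qquad b_R:=2^{-jn/p_R'}\langle x_R\rangle^{-D}.$$
For $0\le v_R\le1$, Young's inequality gives
$b_Rv_R\le v_R^{p_R}+2^{-jn}\langle x_R\rangle^{-D}$, and this is trivial if $p_R\le1$. Since
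$D>n$, we get $\|b\|_{Y_j'}\lesssim1$, which is (c). The necessity of the listed conditions is
part of Theorem \ref{main}.
\end{proof}

\begin{example}\label{hyper}
Let $p\in(1,\infty)$ be constant, $m=1$, and $W(x):=|x_n|^a$ with $a>1/p'$. Then
$W^p\in A_\infty$ and $A_Q\sim[l(Q)+\operatorname{dist}(Q,\{x_n=0\})]^a$. If a dyadic cube $P$
does not touch the hyperplane, then $\Gamma(P,j_P+k)\sim2^{kn}$. If it does, then \eqref{constp}
gives
$$\Gamma(P,j_P+k)\sim2^{kn/p}\Big[2^{k(n-1)}\sum_{\nu=1}^{2^k}(2^k/\nu)^{ap'}\Big]^{1/p'}
\sim2^{kJ},\qquad J:=n-1+a+\frac1p.$$
So $J_W=J$ on the hyperplane and at $\infty$, $J_W=n$ elsewhere, and $\Jlar=\dot J_W=J$. For
constant $s$, the exact range is \eqref{classical} with this $J$, in both the inhomogeneous and
the homogeneous case.

Let $\alpha\in(0,1]$. The $\alpha$-convexified convolution and maximal operators of \cite{yyz} can be
bounded on $L^p$ only if $W^{-\alpha}|f|^\alpha$ is locally integrable for all $f\in L^p$. This
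forces $a\alpha(p/\alpha)'<1$, that is, $1/\alpha>a+1/p$. Hence
$$\frac n{\alpha_W}\ge n\Big(a+\frac1p\Big)=J+(n-1)\Big(a-\frac1{p'}\Big).$$
For $n\ge2$, any threshold of the form $n/\alpha$ therefore exceeds the true one, by an amount
that is unbounded in $a$. The threshold of \cite{bhyy24} is $n+d_W\ge n+a>J$.
\end{example}

The last comparison is not special to this weight.

\begin{proposition}
Let $p\in(1,\infty)$ be constant and let $W\in\mathscr A_{p,\infty}$ with $d_W>0$. Then
$\dot J_W<n+d_W$.
\end{proposition}

\begin{proof}
By \cite[Proposition 2.25]{yyz}, there is $u\in(0,1]$ such that
$\int_P\|A_PW^{-1}\|^u\lesssim|P|$ for all cubes $P$. Let $R\in\cQ_{j_P+k}(P)$. Average the
$(u/2)$th power of the inequality $\|A_PA_R^{-1}\|\le\|A_PW^{-1}(x)\|\,\|W(x)A_R^{-1}\|$ over $R$.
The Cauchy--Schwarz inequality and $\int_R\|WA_R^{-1}\|^u\lesssim|R|$ then give
$$|R|\,\|A_PA_R^{-1}\|^u\lesssim\int_R\|A_PW^{-1}\|^u.$$
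Hence $\sum_R\|A_PA_R^{-1}\|^u\lesssim2^{kn}$. For $d>d_W$, Remark \ref{rem:Ainf} now gives
$\sum_R\|A_PA_R^{-1}\|^{p'}\lesssim2^{kn+kd(p'-u)}$. By \eqref{constp},
$\dot J_W\le n+d_W(1-u/p')$.
\end{proof}

Finally, we show that neither (b) nor (c) can be omitted from Theorem \ref{main}.

\begin{example}
(i) Let $p\equiv2$ and $W\equiv1$. Let $s$ be smooth and compactly supported, with $0\le s\le1$,
$s=1$ on a cube $P_1\in\cQ_0$, and $s=0$ on a cube $P_2\in\cQ_0$. Then $D_0=n+1$, and
$D_0\in\mathcal D$ for every constant $q$ by Corollary \ref{cor}. If instead $q=1$ on $P_1$ and
$q=2$ on $P_2$, then restricting to $Q\subset P_1$ and $R\subset P_2$ gives
$\Phi_j(\lambda)\gtrsim\lambda^{-1/2}$ at $D=D_0$. So (a) and (b) hold, (c) fails, and
$D_0\notin\mathcal D$. Thus the endpoint does depend on $q(\cdot)$.

(ii) Let $p\in(0,1]$ and $s$ be constant, and let $W(x):=\langle x\rangle^a[\log(e+|x|)]^{-b}$
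with $a,b>0$. This weight is doubling and $\Jloc=n/p$. For $D>n/p$, condition (b) says that
$$\sup_{R\in\cQ_0}\sum_{Q\in\cQ_0}\langle x_Q-x_R\rangle^{-Dp}\,[W(x_Q)/W(x_R)]^p<\infty.$$
The terms with $|x_Q|\le2|x_R|$ have a bounded sum, and $W\gtrsim1$. So (b) is equivalent to
$\sum_Q\langle x_Q\rangle^{-Dp}W(x_Q)^p<\infty$. Hence $D_0=a+n/p$, and $D_0\in\mathcal D$ if and
only if $bp>1$.
\end{example}

\section{Molecular Characterization}\label{sec:mol}

In this section we transfer Theorem \ref{main} to function spaces. We assume that $W\in\Ainf$.
The space $\BW$ consists of all $\vec f\in(\mathcal S')^m$ for which
$$\|\vec f\|_{\BW}:=\big\|\{2^{js(\cdot)}|W(\varphi_j*\vec f)|\}\big\|_{l^{q(\cdot)}(\Lp)}<\infty,$$
where $\{\varphi_j\}_{j\ge0}$ is an inhomogeneous Littlewood--Paley system. We use the
$\varphi$-transform theorem \cite[Theorem 3.30, Proposition 3.31, and Lemma 3.32]{yyz}. It provides
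Schwartz families $\{\varphi_Q\}$ and $\{\psi_Q\}$ such that, for every $\vec f\in(\mathcal S')^m$,
\begin{equation}\label{phi}
\vec f=\sum_{Q\in\cQ_+}\langle\vec f,\varphi_Q\rangle\psi_Q\ \text{ in }(\mathcal S')^m,\qquad
\|\vec f\|_{\BW}\sim\|\{\langle\vec f,\varphi_Q\rangle\}\|_{\bW}.
\end{equation}

\begin{definition}
Let $Q\in\cQ_+$ and $u_{K,Q}(x):=|Q|^{-1/2}(1+|x-x_Q|/l(Q))^{-K}$. A
\emph{$(K,L,M,N)$-molecule} on $Q$ is a function $g$ with the following properties:
\begin{itemize}
\item[(i)] $|g|\le u_{K,Q}$;
\item[(ii)] $\int x^\gamma g(x)\,dx=0$ if $|\gamma|\le L$ and $l(Q)<1$;
\item[(iii)] $|\partial^\gamma g|\le l(Q)^{-|\gamma|}u_{M,Q}$ if $|\gamma|<N$;
\item[(iv)] $|\partial^\gamma g(x)-\partial^\gamma g(y)|\le l(Q)^{-N}|x-y|^{N-|\gamma|}
\sup_{|z|\le|x-y|}u_{M,Q}(x+z)$ if $N-1\le|\gamma|<N$.
\end{itemize}
\end{definition}

The functions $\varphi_Q$ and $\psi_Q$ are constant multiples of molecules with any prescribed
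parameters. We also recall \cite[Lemma 5.2]{bhyy24}, restated in \cite[Lemma 5.4]{yyz}. Let $g_Q$
be a $(K,L,M,N)$-molecule on $Q$ and $g_R'$ a $(K',L',M',N')$-molecule on $R$, with
$D:=\min\{K,M,K',M'\}>n$. Then, for every $\varepsilon>0$,
\begin{equation}\label{pair}
|\langle g_Q,g_R'\rangle|\lesssim b^{DEF}_{Q,R},\qquad
\begin{aligned}
E&:=\tfrac n2+\min\{N',\lfloor L\rfloor+1,K-n-\varepsilon\},\\
F&:=\tfrac n2+\min\{N,\lfloor L'\rfloor+1,K'-n-\varepsilon\}.
\end{aligned}
\end{equation}

\begin{theorem}\label{mol}
Let $W\in\Ainf$ and $\sigma_W:=F_0-\frac n2=\max_{x\in\Rc}[J_W(x)-s(x)]-n$.
\begin{itemize}
\item[\rm(i)] Let $\{g_Q\}$ be $(K,L,M,N)$-molecules with
$$K>\max\{D_0,n+s_+\},\qquad L\ge\lfloor s_+\rfloor,\qquad M>D_0,\qquad N>\sigma_W.$$
For $\vec f\in\BW$, the series
$\langle\vec f,g_Q\rangle:=\sum_R\langle\vec f,\varphi_R\rangle\langle\psi_R,g_Q\rangle$ converge
absolutely, and $\|\{\langle\vec f,g_Q\rangle\}\|_{\bW}\lesssim\|\vec f\|_{\BW}$.
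\item[\rm(ii)] Let $\{g_R'\}$ be $(K',L',M',N')$-molecules with
$$K'>\max\{D_0,n+\sigma_W\},\qquad L'\ge\lfloor\sigma_W\rfloor,\qquad M'>D_0,\qquad N'>s_+.$$
For $\vec t\in\bW$, the series $\vec f:=\sum_R\vec t_Rg_R'$ converges in $(\mathcal S')^m$, and
$\|\vec f\|_{\BW}\lesssim\|\vec t\,\|_{\bW}$.
\item[\rm(iii)] If $L'\ge-1$ is an integer and $L'+1<\sigma_W$, then the estimate in {\rm(ii)} fails
for some family of smooth compactly supported molecules with vanishing moments up to order $L'$.
\end{itemize}
\end{theorem}

\begin{proof}
Pair a family as in (i) with a family as in (ii). For small $\varepsilon$, the parameters in
\eqref{pair} satisfy $D>D_0$, $E>E_0$, and $F>F_0$, so they are admissible by Theorem \ref{main}.
Taking $g_R'$ to be a multiple of $\psi_R$ and using \eqref{phi} proves (i).

For (ii), note that any $\phi\in\mathcal S$ is a multiple of a molecule as in (i) on
$Q_0:=[0,1)^n$, and the multiple is controlled by a Schwartz seminorm. By \eqref{pair}, the sum
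$\sum_R|\vec t_R|\,|\langle g_R',\phi\rangle|$ is bounded by this seminorm times
$C(\sK u(\vec t\,))_{Q_0}\lesssim\|\vec t\,\|_{\bW}$. So the series converges in $(\mathcal S')^m$.
Moreover, $\langle\vec f,\varphi_Q\rangle=\sum_R\langle g_R',\varphi_Q\rangle\vec t_R$. Theorem
\ref{main} and \eqref{phi} now give the estimate.

For (iii), take $\theta\in C_c^\infty((-\frac12,\frac12)^n)$ with $\int\theta=1$, and let
$g':=\partial_1^{L'+1}\theta$. Take a real $g\in C_c^\infty$ that equals $x_1^{L'+1}/(L'+1)!$ on
$[-\frac12,\frac12]^n$ and has vanishing moments up to order $\lfloor s_+\rfloor$. Put
$g_P:=|P|^{-1/2}g((\cdot-x_P)/l(P))$, and define $g_R'$ from $g'$ in the same way. Up to constant
multiples, $\{g_P\}$ is a family as in (i). For $P\in\cQ_j$ and $R\in\cQ_i(P)$, integration by
parts gives
$$\langle g_R',g_P\rangle=(-1)^{L'+1}2^{-(i-j)(L'+1+n/2)}.$$
Suppose that the estimate in (ii) holds for $\{g_R'\}$. Apply it, followed by (i), to
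$\vec t_R:=2^{-i(s_R+n/2)}v_RV_R^{-1}\vec e_R$ with $R\in\cQ_i(P)$, $v_R\ge0$, and
$|\vec e_R|=1$. By \eqref{disc},
$$2^{-(i-j)(L'+1+n)}\Big|\sum_{R\in\cQ_i(P)}2^{js_P-is_R}v_RV_PV_R^{-1}\vec e_R\Big|
\lesssim\|v\|_{Y_i}.$$
By \eqref{sign}, \eqref{LH}, and \eqref{GI}, this gives $\|\sG^\sigma_{j,i}\|\lesssim1$ with
$\sigma:=L'+1+n+s(\cdot)$. Lemma \ref{point}, applied to $\sigma+\varepsilon$ for every
$\varepsilon>0$, yields $J_W\le\sigma$ on $\Rc$. That is, $\sigma_W\le L'+1$, contrary to our
assumption.
\end{proof}

\begin{remark}
In \cite[Theorem 5.8]{yyz}, the roles of $D_0$ and $\sigma_W$ are played by
$\frac n{\alpha_W}+C_{\log}(s)+C_{\log}(\frac1q)$ and $\frac n{\alpha_W}-n-s_-$, respectively.
Section \ref{sec:ex} shows that both can be strictly larger. By (iii), the number of vanishing
moments in (ii) is the least possible whenever $\sigma_W$ is not an integer. For integer
$\sigma_W\ge0$, we have not decided whether the moments of the highest order can be dropped.
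\end{remark}

\begin{thebibliography}{99}

\bibitem{ah10} A. Almeida and P. H\"ast\"o, Besov spaces with variable smoothness and
integrability, J. Funct. Anal. 258 (2010), 1628--1655.

\bibitem{bchyy} F. Bu, Y. Chen, T. Hyt\"onen, D. Yang and W. Yuan, Real-variable theory of
matrix-weighted multi-parameter Besov--Triebel--Lizorkin-type spaces, arXiv:2603.25137.

\bibitem{bfxyy} F. Bu, S. Feng, Q. Xue, D. Yang and W. Yuan, Real-variable characterizations and
their applications of anisotropic Besov spaces with matrix $\mathcal A_\infty$ weights,
arXiv:2608.16128.

\bibitem{bhyy1} F. Bu, T. Hyt\"onen, D. Yang and W. Yuan, Matrix-weighted Besov-type and
Triebel--Lizorkin-type spaces I, Math. Ann. 391 (2025), 6105--6185.

\bibitem{bhyy2} F. Bu, T. Hyt\"onen, D. Yang and W. Yuan, Matrix-weighted Besov-type and
Triebel--Lizorkin-type spaces II: Sharp boundedness of almost diagonal operators, J. Lond. Math.
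Soc. (2) 111 (2025), Paper No. e70094.

\bibitem{bhyy24} F. Bu, T. Hyt\"onen, D. Yang and W. Yuan, Besov--Triebel--Lizorkin-type spaces
with matrix $A_\infty$ weights, Sci. China Math. 69 (2026), 383--460.

\bibitem{cp} D. Cruz-Uribe and M. Penrod, Convolution operators in matrix weighted, variable
Lebesgue spaces, Anal. Appl. (Singap.) 22 (2024), 1133--1157.

\bibitem{datko} R. Datko, Uniform asymptotic stability of evolutionary processes in a Banach
space, SIAM J. Math. Anal. 3 (1972), 428--445.

\bibitem{dhhr} L. Diening, P. Harjulehto, P. H\"ast\"o and M. R\r{u}\v{z}i\v{c}ka, Lebesgue and
Sobolev Spaces with Variable Exponents, Lecture Notes in Math. 2017, Springer, Heidelberg, 2011.

\bibitem{dhr09} L. Diening, P. H\"ast\"o and S. Roudenko, Function spaces of variable smoothness
and integrability, J. Funct. Anal. 256 (2009), 1731--1768.

\bibitem{d12} D. Drihem, Atomic decomposition of Besov spaces with variable smoothness and
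integrability, J. Math. Anal. Appl. 389 (2012), 15--31.

\bibitem{d15} D. Drihem, Some properties of variable Besov-type spaces, Funct. Approx. Comment.
Math. 52 (2015), 193--221.

\bibitem{fj90} M. Frazier and B. Jawerth, A discrete transform and decompositions of distribution
spaces, J. Funct. Anal. 93 (1990), 34--170.

\bibitem{fr04} M. Frazier and S. Roudenko, Matrix-weighted Besov spaces and conditions of $A_p$
type for $0<p\le1$, Indiana Univ. Math. J. 53 (2004), 1225--1254.

\bibitem{g03} M. Goldberg, Matrix $A_p$ weights via maximal functions, Pacific J. Math. 211
(2003), 201--220.

\bibitem{h09} P. H\"ast\"o, Local-to-global results in variable exponent spaces, Math. Res. Lett.
16 (2009), 263--278.

\bibitem{hlyy} T. Hyt\"onen, Y. Li, D. Yang and W. Yuan, Real-variable theory of function spaces
with operator-valued $A_p$ weights in Banach spaces, arXiv:2604.18303.

\bibitem{npst} F. Nazarov, S. Petermichl, K. A. \v{S}kreb and S. Treil, The matrix-weighted dyadic
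convex body maximal operator is not bounded, arXiv:2201.10337.

\bibitem{nt96} F. Nazarov and S. Treil, The hunt for a Bellman function, St. Petersburg Math. J. 8
(1997), 721--824.

\bibitem{nek} A. Nekvinda, Equivalence of $\ell^{\{p_n\}}$ norms and shift operators, Math.
Inequal. Appl. 5 (2002), 711--723.

\bibitem{n16} T. Noi, Trace and extension operators for Besov spaces and Triebel--Lizorkin spaces
with variable exponents, Rev. Mat. Complut. 29 (2016), 341--404.

\bibitem{r03} S. Roudenko, Matrix-weighted Besov spaces, Trans. Amer. Math. Soc. 355 (2003),
273--314.

\bibitem{saw} E. T. Sawyer, A characterization of two weight norm inequalities for fractional and
Poisson integrals, Trans. Amer. Math. Soc. 308 (1988), 533--545.

\bibitem{tao} T. Tao, Global regularity of wave maps II. Small energy in two dimensions, Comm.
Math. Phys. 224 (2001), 443--544.

\bibitem{v97} A. Volberg, Matrix $A_p$ weights via $S$-functions, J. Amer. Math. Soc. 10 (1997),
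445--466.

\bibitem{yyz} D. Yang, W. Yuan and Z. Zeng, Matrix-weighted variable Besov spaces,
arXiv:2509.07786.

\bibitem{yyzA} D. Yang, W. Yuan and Z. Zeng, Variable Muckenhoupt $A_\infty$ weights,
arXiv:2605.12941.

\end{thebibliography}
\end{document}
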